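# The motive of a wonderful compactification as an algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li decomposed the Chow motive of a wonderful compactification additively. We determine its multiplication, integrally, for every building set and in every oriented cohomology theory. We give a presentation of the cohomology ring that needs no surjectivity hypothesis, and a closed formula for all structure constants. Neither involves the formal group law.

## 1. Introduction

Let $W=Y_{\mathcal G}$ be the wonderful compactification of a building set $\mathcal G$ in a smooth variety $Y$.

**Previous results.**

* Li [Li1, Theorems 3.1, 3.2] decomposed the Chow groups and the Chow motive of $W$ into those of intersections of members of $\mathcal G$, by canonical correspondences. This result is additive.
* The best general result on the ring is due to Gallardo, González-Anaya and González [GGG, Theorem 1.1]. They present $CH(W)$ over an algebraically closed field, assuming that every intersection $Z$ is connected and that $CH(Y)\to CH(Z)$ is surjective. Earlier presentations treat subspace arrangements [DP], diagonals [FM] and toric arrangements [GPS]. Petersen [Pe] explained how Chern polynomial relations reduce a monomial recursively to Li's summands.
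* For general oriented theories, Debnath and Zeng [DZ] present the rings of a single blow-up and of $\overline M_{0,n}$, using the formal group law. Gandhi and Partida [GP] prove $\Omega(W)\cong CH(W)\otimes\Omega(\mathrm{pt})$ for complex hyperplane arrangements with the maximal building set. This extends the exceptional isomorphism $K_0(W)\cong CH(W)$ of [LLPP].

**New results.** We prove the following over any field, for any building set (intersections may be disconnected) and any oriented theory $A$.

1. A presentation of $A(W)$ with no hypothesis on restriction maps. The hypothesis of [GGG] already fails when a centre is a conic in $\mathbb P^3$.
2. A closed, non-recursive formula for the components of any product in Li's decomposition. It determines the motive of $W$ as an algebra object. To my knowledge the formula is new even for Chow rings under the hypothesis of [GGG].
3. Both answers are the same in all theories: after a canonical rescaling of the boundary classes, the formal group law disappears.

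Our additive statement follows Li's induction. The shape of the relations comes from [DP, FM, Pe]. The rescaling is suggested by the simplicial generators used in [LLPP, GP].

## 2. Statement of results

All varieties are quasi-projective over a fixed field. We often omit pull-backs from the notation.

### 2.1 Oriented theories

An *oriented theory* is a contravariant functor $A$ from smooth varieties to commutative rings. It takes disjoint unions to products, has functorial push-forwards for projective morphisms, and satisfies the following.

* The projection formula and base change for transversal squares hold.
* Homotopy invariance for vector bundles and the projective bundle theorem hold. The resulting Chern classes are nilpotent and satisfy the Whitney formula. We have $c_1(\mathcal O(D))=[D]$ for a smooth divisor $D$, and $c_1(L\otimes L')=F(c_1L,c_1L')$ for a formal group law $F$.
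* The excess intersection formula holds for a closed immersion in a cartesian square of smooth varieties.
* The sequence $A(Z)\to A(V)\to A(V\setminus Z)$ is exact for smooth closed $Z\subset V$.

In particular, the zero locus of a transversal section represents the top Chern class. Examples are Chow rings [Fu], $K_0$, algebraic cobordism $\Omega$ in characteristic zero [LM], and the even parts of theories represented by oriented motivic ring spectra [De]. Theorem A and its proof also apply verbatim to graded-commutative theories, such as motivic cohomology and higher $K$-theory.

Write $F(x,y)=y+x\,u(x,y)$. Then $u(x,0)=1$.

### 2.2 Building sets

Let $Y$ be smooth and connected. Let $\mathcal G$ be a finite set of smooth connected closed subvarieties of positive codimension, all of whose scheme-theoretic intersections are smooth. For a geometric point $p\in G$, let $C_G\subset T_p^*Y$ be the conormal space. We call $\mathcal G$ a *building set* if, at every $p$, each sum of spaces $C_G$ is the direct sum of the maximal spaces $C_K$ that it contains. Li's building sets are the case where the field is algebraically closed and the intersections are connected.

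A set $N\subset\mathcal G$ is *nested at* $p\in\bigcap N$ if, for every antichain $J\subset N$, each $C_K\subset\sum_{G\in J}C_G$ lies in one summand. The sum is then direct.

Since intersections are smooth, $C_K\subset\sum_J C_G$ holds exactly when $K$ contains the component of $\bigcap J$ through $p$. Hence
$$Y_N=\{p: N\text{ is nested at }p\}$$
is open and closed in $\bigcap N$. It may be empty. We have $Y_\emptyset=Y$, and $Y_{N'}\subset Y_N$ for $N\subset N'$. We write $N\cup G$ for $N\cup\{G\}$.

Put $N_{>G}=\{K\in N:K\supsetneq G\}$. Let $M_{G,N}$ be the normal bundle of $G$ in $\bigcap N_{>G}$, and let $r_{G,N}$ be its rank. For a bundle $M$ of rank $r$, put
$$P_M(t)=\sum_i c_i(M)(-t)^{r-i},\qquad P_{G,N}=P_{M_{G,N}}.$$
An exponent $\mu\in\mathbb N^{\mathcal G}$ with support $T$ is *standard* if $Y_T\ne\emptyset$ and $\mu_G<r_{G,T}$ for all $G\in T$. The standard exponents, including $0$, index Li's summands.

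The variety $W$ has a simple normal crossings divisor $\sum_G D_G$ (see §3). Put $D_T=\bigcap_{G\in T}D_G$, with its maps $j_T:D_T\to W$ and $g_T:D_T\to Y_T$. Define classes in $A(W)$ by
$$x_G=[D_G],\qquad y_G=c_1\Big(\mathcal O\big(\sum_{H\subsetneq G}D_H\big)\Big),\qquad u_G=u(x_G,y_G),\qquad \zeta_G=x_Gu_G.$$
For $A=CH$ we have $u_G=1$ and $\zeta_G=[D_G]$.

### 2.3 The ring and the formula

Let
$$R=\bigoplus_{m\in\mathbb N^{\mathcal G}}A(Y_{\operatorname{supp}m})\,z^m,\qquad az^m\cdot bz^{m'}=ab\,z^{m+m'},$$
where $a$ and $b$ are restricted to $Y_{\operatorname{supp}(m+m')}$. Put $z_U=\prod_{G\in U}z_G$ and $e_G=\sum_{H\subseteq G}z_H$. Define $\psi:R\to A(W)$ by
$$\psi(az^m)=j_{T*}\Big(g_T^*a\prod_{G\in T}u_G\,\zeta_G^{m_G-1}\Big),\qquad T=\operatorname{supp}m .$$

**Relations.** Let $G\in\mathcal G$, and let $U\subset\mathcal G$ have no member contained in $G$. Let $i:Y_{U\cup G}\to Y_U$ be the inclusion. For $a\in A(Y_{U\cup G})$ put
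$$\rho(U,G,a)=(i_*a)\,z_U+a\,z_U\big(P_{G,U}(e_G)-P_{G,U}(0)\big)\in R.$$
In the second term, $a$ is extended by zero to $Y_U\cap G$, and the coefficient of each $z^m$ is restricted to $Y_{\operatorname{supp}m}$. Let $I$ be the ideal generated by these elements.

**Constant terms.** For $N\subset\mathcal G$ there is a ring homomorphism
$$R\to A(Y_N)[z_G:G\in N],\qquad f\mapsto f|_N.$$
It drops the monomials not supported in $N$ and restricts the other coefficients. Put
$$\Pi_N=\prod_{G\in N}P_{G,N}(e_G|_N).$$
The factor indexed by $G$ is a polynomial in $z_G$ with leading coefficient $\pm1$. Expand its inverse as a series in $z_G^{-1}$, whose coefficients are polynomials in the $z_H$ with $H\subsetneq G$. This makes $1/\Pi_N$ an iterated Laurent series. We write $\operatorname{CT}$ for the constant term in all variables.

For a standard $\lambda$ with support $S$, put
$$\gamma_\lambda=\prod_{G\in S}\big[z_G^{-\lambda_G}P_{G,S}(e_G)\big]_{>0}\in R,$$
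where the bracket keeps the terms with positive exponent of $z_G$. Define $\Phi_\lambda:R\to A(Y_S)$ by
$$\Phi_\lambda(f)=\sum_{N\supseteq S}(-1)^{|N\setminus S|}\,(Y_N\hookrightarrow Y_S)_*\operatorname{CT}\frac{(\gamma_\lambda f)|_N}{\Pi_N}.\tag{1}$$
The definitions of $R$, $I$ and $\Phi_\lambda$ do not involve $F$.

**Theorem A.** *For every building set and every oriented theory:*

1. *$\psi$ maps $\bigoplus_{\mu\ \mathrm{standard}}A(Y_{\operatorname{supp}\mu})z^\mu$ bijectively onto $A(W)$.*
2. *$\psi$ induces a ring isomorphism $R/I\cong A(W)$.*
3. *For every $f\in R$, we have $\psi(f)=\sum_{\lambda\ \mathrm{standard}}\psi\big(\Phi_\lambda(f)z^\lambda\big)$.*

Now let $Y$ be projective. Write $h(X)$ for the $A$-motive of a smooth projective $X$, so that $\operatorname{Hom}(h(X),h(X'))=A(X\times X')$. The diagonal makes $h(X)$ an algebra object.

**Theorem B.** *The correspondences $\beta_\mu=(g_T,j_T)_*\prod_{G\in T}u_G\zeta_G^{\mu_G-1}$, where $T=\operatorname{supp}\mu$, give an isomorphism*
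$$\bigoplus_{\mu\ \mathrm{standard}}h(Y_{\operatorname{supp}\mu})(|\mu|)\xrightarrow{\ \sim\ }h(W).$$
*Let $\mu,\nu,\lambda$ be standard, with supports $T,T',S$. The component of the multiplication from the summands $\mu,\nu$ to the summand $\lambda$ is the correspondence*
$$\sum_{N\supseteq S\cup T\cup T'}(-1)^{|N\setminus S|}\,\big(Y_N\hookrightarrow Y_T\times Y_{T'}\times Y_S\big)_*\operatorname{CT}\frac{(z^{\mu+\nu}\gamma_\lambda)|_N}{\Pi_N}.$$

The twist by $|\mu|=\sum\mu_G$ records the grading as in [Li1], and is ignored if $A$ is ungraded. Each constant term is a universal integer polynomial in Chern classes of normal bundles. For $A=CH$ the $\beta_\mu$ are Li's correspondences up to sign. No choices enter, so both theorems are equivariant for automorphisms of $Y$ that permute $\mathcal G$.

## 3. Nests and blow-ups

A numbering $G_1,\dots,G_n$ of $\mathcal G$ is *admissible* if $G_k\subset G_l$ implies $k\le l$. Put $Y^{(0)}=Y$, and let $Y^{(k)}$ be the blow-up of $Y^{(k-1)}$ along the strict transform $G_k^{(k-1)}$. For $T\subset\{G_{k+1},\dots,G_n\}$, let $Y_T^{(k)}$ be the part of $\bigcap_{G\in T}G^{(k)}$ lying over $Y_T$. We use two results of Li.

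**(L1)** ([Li2, Theorem 1.2, Proposition 2.13], [Li1, Lemma 3.4].) Let $W=Y^{(n)}$, and let $D_{G_k}$ be the scheme-theoretic preimage of the $k$-th exceptional divisor. These are smooth and independent of the admissible numbering. The $D_G$ meet transversally, and $D_T$ maps into $Y_T$.

**(L2)** ([Li1, Proposition 2.7 and its proof].) For $T\subset\{G_{k+1},\dots,G_n\}$, the variety $Y_T^{(k)}$ is smooth and is the strict transform of $Y_T^{(k-1)}$. It is the blow-up of $Y_T^{(k-1)}$ along
$$Y_T^{(k-1)}\cap G_k^{(k-1)}=Y_{T\cup G_k}^{(k-1)},$$
which is smooth of codimension $r_{G_k,T}$, or empty.

These statements hold in our generality, because they can be checked over the algebraic closure and Zariski locally on $Y$. Near a closed point $p$, delete the components of intersections that miss $p$. What remains is a building set in Li's sense, whose nests are the sets nested at $p$.

**Lemma 1.** *Let $Y_N\ne\emptyset$.*

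*(a) The members of $N$ contained in a given $G\in\mathcal G$ form a chain.*

*(b) We have $r_{G,N}\geq1$ for $G\in N$.*

*(c) If $H$ is minimal in $N$, the normal bundle of $Y_N$ in $Y_{N\setminus H}$ is $M_{H,N}$.*

*Proof.* Work at $p\in Y_N$.

(a) Incomparable members of $N$ have independent conormal spaces, which cannot both contain $C_G\neq0$.

(b) If $C_G=\sum_{K\in N_{>G}}C_K$, nestedness puts $C_G$ inside one such $C_K$. This is impossible.

(c) Let $H,H_1,\dots,H_l$ be the minimal members of $N$. The conormal spaces of $Y_N$ and $Y_{N\setminus H}$ are $C_H\oplus\bigoplus C_{H_i}$ and $\big(\sum_{K\in N_{>H}}C_K\big)\oplus\bigoplus C_{H_i}$. Their quotient is the fibre of $M_{H,N}^*$. ∎

The next lemma produces the cancellation in (1).

**Lemma 2.** *Fix $G\in\mathcal G$. For $p\in Y_N\cap G$, there is a largest $H\subseteq G$ in $\mathcal G$ such that $N\cup H$ is nested at $p$. Call it $H_p(N)$, and put $Y_N[H]=\{p\in Y_N\cap G:H_p(N)=H\}$. Then:*

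*(a) On $Y_N[H]$ we have $C_H=C_G+\sum_{K\in N_{>H}}C_K$.*

*(b) The sets $Y_N[H]$ partition $Y_N\cap G$ into open and closed subsets.*

*(c) $Y_N[H]=Y_{N\cup H}[H]$.*

*Proof.* Consider the members $H\ni p$ that satisfy the equation in (a) and contain every $H'\subseteq G$ for which $N\cup H'$ is nested at $p$. The member $G$ is one of them. Choose a minimal one, $H$. For existence and (a), it suffices to show that $N\cup H$ is nested at $p$.

Suppose the condition fails for an antichain $J\cup H$, with $J\subset N$. Write $C_H+\sum_{K\in J}C_K$ as the direct sum of the maximal conormal spaces that it contains. Each direct summand is the sum of those $C_K$, $K\in J\cup H$, that lie in it. Since $J$ is nested, a summand not containing $C_H$ equals $C_K$ for some $K\in J$. As the condition fails, the remaining summand is
$$C_{H^+}=C_H+\sum_{K\in J'}C_K,\qquad\emptyset\ne J'\subset J.$$
Thus $H^+\subsetneq H$, and $H^+$ satisfies the equation in (a).

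Let $H'\subseteq G$ with $N\cup H'$ nested at $p$. Then $H'\subseteq H$, so $C_{H^+}\subset C_{H'}+\sum_{J'}C_K$. By nestedness, $C_{H^+}$ lies in $C_{H'}$ or in some $C_K$ with $K\in J'$. The latter is impossible because $C_H\not\subset C_K$. Hence $H'\subseteq H^+$. This contradicts the minimality of $H$.

(b) By (a), $H_p(N)$ contains the component of $Y_N\cap G$ through $p$. So $N\cup H_p(N)$ is nested at every point $p'$ of this component, and $H_p(N)\subseteq H_{p'}(N)$. Equality follows by symmetry.

(c) The inclusion $\subset$ is clear. Let $p\in Y_{N\cup H}[H]$ and $H'=H_p(N)\supseteq H$. Every antichain in $N\cup H\cup H'$ lies in $N\cup H$ or in $N\cup H'$. So $N\cup H\cup H'$ is nested at $p$, and $H'\subseteq H$. ∎

## 4. The algebra $R/I$

Fix an admissible numbering. Let $R_{\rm st}\subset R$ be the sum of the summands with standard exponent.

**Proposition 3.** $R=R_{\rm st}+I$.

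*Proof.* Order exponents lexicographically, comparing first at $G_n$, then at $G_{n-1}$, and so on. This is a well-order. The leading term of $\rho(U,G,a)$ is $\pm a\,z_Uz_G^{r_{G,U}}$.

Let $az^m\neq0$ have non-standard exponent and support $T$. Choose $G\in T$ with $m_G\ge r:=r_{G,T}$. Put $U=T\setminus G$ if $G$ is minimal in $T$, and $U=T_{>G}$ otherwise. Write $z^m=z_Uz_G^rz^{m'}$.

In the first case, $\rho(U,G,a)z^{m'}$ has leading term $\pm az^m$. In the second case, $\operatorname{supp}m'$ contains all minimal members of $T$, so $Y_T$ is open and closed in $Y_{\operatorname{supp}m'}$. Extend $a$ by zero. Then $\rho(U,G,1)\cdot az^{m'}$ has leading term $\pm az^m$. Conclude by induction on $m$. ∎

**Proposition 4.** *For standard $\lambda,\nu$, we have $\Phi_\lambda(az^\nu)=a$ if $\lambda=\nu$, and $\Phi_\lambda(az^\nu)=0$ otherwise.*

*Proof.* Let $S,T$ be the supports of $\lambda,\nu$. Only sets $N\supseteq S\cup T$ with $Y_N\neq\emptyset$ contribute. For these, $(\gamma_\lambda z^\nu)|_N/\Pi_N$ is a product of factors $\varphi_G$, $G\in N$, where $\varphi_G$ involves only the $z_H$ with $H\subseteq G$. Take constant terms one variable at a time, in decreasing order of index.

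Suppose that every $K\in N$ after $G$ has $\lambda_K=\nu_K>0$ and has contributed the factor $1$. Then $N_{>G}=S_{>G}=T_{>G}$. So $P=P_{G,N}(e_G|_N)$ has degree greater than $\nu_G$ in $z_G$, by standardness of $\nu$ or by Lemma 1(b). Among the remaining factors, only $\varphi_G$ involves $z_G$.

If $G\notin S$, then $\varphi_G=z_G^{\nu_G}/P$ has negative degree in $z_G$, so its constant term is $0$. If $G\in S$, then
$$\varphi_G=z_G^{\nu_G-\lambda_G}-z_G^{\nu_G}\,[z_G^{-\lambda_G}P]_{\le0}\big/P.$$
The last term has negative degree. So the constant term in $z_G$ is $1$ if $\lambda_G=\nu_G$, and $0$ otherwise.

Hence the term indexed by $N$ vanishes unless $N=S=T$ and $\lambda=\nu$. In that case it is $a$. ∎

**Proposition 5.** $\Phi_\lambda(I)=0$.

*Proof.* Let $S=\operatorname{supp}\lambda$ and $\rho=\rho(U,G,a)$. Let $f$ be a multiple of $\gamma_\lambda$, so that $f|_N=0$ unless $N\supseteq S$. Also $\rho|_N=0$ unless $N\supseteq U$. We must show that
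$$\sum_{N\supseteq S\cup U}(-1)^{|N|}\tau(N)=0,\qquad \tau(N)=(Y_N\hookrightarrow Y_S)_*\operatorname{CT}\frac{(\rho f)|_N}{\Pi_N}.\tag{2}$$

Let $N\supseteq U$ and $H\subseteq G$. Then $U_{>G}\subset N_{>H}$. So by Lemma 2(a), the natural map $M_{H,N}\to M_{G,U}$ is a subbundle on $Y_N[H]$. Let $Q$ be the quotient. Then
$$P_{G,U}=P_{H,N}\,P_Q\quad\text{on }Y_N[H].\tag{3}$$
When moreover $H\notin N$ and $N\cup H\supseteq S$, put
$$\sigma(N,H)=(Y_N[H]\hookrightarrow Y_S)_*\operatorname{CT}\frac{a\,z_U\,P_Q(e_G|_N)\,f|_N}{\prod_{K\in N}P_{K,N\cup H}(e_K|_N)}.$$
We claim that, for $N\supseteq S\cup U$,
$$\tau(N)=\sum_{H\subseteq G}\sigma(N\setminus H,H).\tag{4}$$

This implies (2). Indeed, fix $H\subseteq G$, and note that $H\notin U$. If $H\in S$, then $\sigma(N\setminus H,H)=0$ because $f|_{N\setminus H}=0$. If $H\notin S$, adding or removing $H$ pairs off the sets $N\supseteq S\cup U$, and paired terms cancel.

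It remains to prove (4). We may assume $Y_N\neq\emptyset$.

*Case 1: no member of $N$ is contained in $G$.* Then $e_G|_N=0$ and $\rho|_N=(i_*a)|_{Y_N}z_U$. Also $P_{K,N\cup H}=P_{K,N}$ for $K\in N$ and $H\subseteq G$. By Lemmas 2(c) and 1(c), the normal bundle of $Y_N[H]$ in $Y_N$ is $M_{H,N}$, and the normal bundle of $i$ is $M_{G,U}$. The excess formula gives
$$(i_*a)|_{Y_N}=\sum_H(Y_N[H]\hookrightarrow Y_N)_*\big(aP_Q(0)\big).$$
Now (4) follows from the projection formula.

*Case 2: some member of $N$ is contained in $G$.* Then $Y_N\subset Y_U\cap G$, and the self-intersection formula gives $(i_*a)|_{Y_N}=aP_{G,U}(0)$. Hence
$$\rho|_N=a\,z_U\,P_{G,U}(e_G|_N).$$
By Lemma 1(a) there is a largest member $K_0$ of $N$ contained in $G$, and $e_G|_N=e_{K_0}|_N$. We compute $\tau(N)$ separately on each nonempty piece $Y_N[H]$ of $Y_N$. By the definition of $H$, we have $K_0\subseteq H$.

If $H\in N$, then $K_0=H$. By (3), the factor of $\Pi_N$ indexed by $H$ cancels. The remaining series has no negative powers of $z_H$, so we may set $z_H=0$ before taking the constant term. By Lemma 2(c), the result is $\sigma(N\setminus H,H)$.

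If $H\notin N$, then $P_{K,N\cup H}=P_{K,N}$ for $K\in N$, $K\ne K_0$. Indeed, either $K\not\subset H$, or $K\subsetneq K_0\subset H$, and in both cases adding $H$ does not change $\bigcap N_{>K}$. Now put $Z=\bigcap N_{>K_0}$ and consider $K_0\subset Z\cap H\subset Z$. By Lemma 1(c) applied to $N_{>K_0}\cup H$, the second inclusion has normal bundle $M_{H,N}$ along $Y_N[H]$. Therefore
$$P_{K_0,N}=P_{K_0,N\cup H}\,P_{H,N}.$$
By (3), the factor $P_{H,N}(e_{K_0}|_N)$ cancels from numerator and denominator. The result is $\sigma(N,H)$. ∎

Propositions 3–5 give
$$f\equiv\sum_{\lambda\ \mathrm{standard}}\Phi_\lambda(f)z^\lambda\pmod I\qquad\text{for all }f\in R.\tag{5}$$

## 5. One blow-up

Let $\pi:\tilde V\to V$ be the blow-up of a smooth variety along a smooth $Z$ of pure codimension $d\geq1$. Let $j:E\to\tilde V$ be the exceptional divisor, and put $x=[E]$. For Chow groups, the next two lemmas are in [Fu, §6.7].

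**Lemma 6.** *Let $L$ be a line bundle on $V$. Put $y=c_1L$, $u=u(x,y)$ and $\zeta=xu$. Every $\xi\in A(\tilde V)$ can be written uniquely as*
$$\xi=\pi^*v+\sum_{m=1}^{d-1}j_*(a_mu\zeta^{m-1}),\qquad v\in A(V),\ a_m\in A(Z).$$
*If $j^*\xi=0$ and $\pi_*\xi=0$, then $\xi=0$.*

*Proof.* The class $\xi-\pi^*\pi_*\xi$ vanishes off $E$, so it lies in $j_*A(E)$. Let $\mathcal N$ be the normal bundle of $Z$, and put
$$q=c_{d-1}(\mathcal N/\mathcal O_E(E))=\sum_{i<d} c_i(\mathcal N)(-x)^{d-1-i}.$$
Consider the nilpotent ideal of $A(Z)$ generated by $y$ and the $c_i(\mathcal N)$, $i>0$. Modulo this ideal, the classes $u,u\zeta,\dots,u\zeta^{d-2},q$ become $1,x,\dots,x^{d-2},\pm x^{d-1}$. So they generate $A(E)$ over $A(Z)$. By the excess formula, $j_*(aq)\in\pi^*A(V)$ for $a\in A(Z)$. This proves existence.

Suppose $j^*\xi=0$ and $\pi_*\xi=0$. For any expression as above,
$$j^*\xi=v|_Z+\sum a_m\zeta^m.$$
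The class $y+\zeta=F(x,y)$ is $c_1$ of the tautological line bundle on $E=\mathbb P(\mathcal N\otimes L)$. So $1,\zeta,\dots,\zeta^{d-1}$ is a basis of $A(E)$ over $A(Z)$. Hence all $a_m=0$ and $v|_Z=0$.

On $\mathrm{Bl}_{Z\times0}(V\times\mathbb P^1)$, with exceptional divisor $E'$, the fibres over $\infty$ and $0$ give $[V]=F([E'],[\tilde V])$. The right side is $[\tilde V]$ plus a multiple of $[E']$. Pushing forward to $V$ shows that $1-\pi_*1$ is pushed forward from $Z$. Since $v|_Z=0$, we get $v=v\,\pi_*1=\pi_*\xi=0$. This proves uniqueness and the last assertion. ∎

Let $i:X\to V$ be a smooth closed subvariety whose normal bundle $M$ has Chern roots $m_1,\dots,m_r$. Put
$$\varepsilon_M(t)=\prod_l(m_l-_Ft)\in A(X)[[t]],$$
so that $c_r(M\otimes L^{-1})=\varepsilon_M(c_1L)$. Put $\delta(t)=(\varepsilon_M(t)-\varepsilon_M(0))/t$.

**Lemma 7.** *Suppose each component of $Z$ is contained in $X$ or disjoint from $X$. Let $\tilde\imath:\tilde X\to\tilde V$ be the strict transform, which may be empty. For $a\in A(X)$,*
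$$\pi^*i_*a=\tilde\imath_*a-j_*\big(a\,\delta(x)\big).$$
*Here $a\,\delta(x)$ is taken to be zero over the components of $Z$ disjoint from $X$.*

*Proof.* Blowing up the disjoint components first and using base change, we may assume $Z\subset X$. Put
$$\theta(a)=\pi^*i_*a-\tilde\imath_*a+j_*(a\delta(x)).$$
The varieties $\tilde X$ and $E$ are transversal. Their intersection is the transversal zero locus in $E$ of the map $\mathcal O_E(E)\to M$. Hence
$$[\tilde X\cap E]=\varepsilon_M(x)\quad\text{in }A(E).\tag{6}$$
It follows that $j^*\theta(a)=a\big(\varepsilon_M(0)-\varepsilon_M(x)+x\delta(x)\big)=0$.

The projection formula gives $\pi_*\theta(a)=i_*(a\kappa)$, where
$$\kappa=i^*\pi_*1-(\tilde X\to X)_*1+(E\to X)_*\delta(x)\in A(X).$$
By Lemma 6, it suffices to show $\kappa=0$.

Form the same class for $Z\times\mathbb A^1\subset X\times\mathbb A^1$ inside the deformation of $V$ to the normal bundle $M$. All the varieties involved are smooth over $\mathbb A^1$. By base change and homotopy invariance, $\kappa$ is unchanged when $V$ is replaced by $M$. It depends only on a neighbourhood of $X$, so we may take $V=\mathbb P(M\oplus\mathcal O)$.

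Now $X$ is the transversal zero locus of a section of $M'=M\otimes\mathcal O(1)$, and $M'|_X=M$. Also $\tilde X$ is the transversal zero locus of the induced section of $M'\otimes\mathcal O(-E)$. Hence
$$\theta(1)=\varepsilon_{M'}(0)-\varepsilon_{M'}(x)+\big(\varepsilon_{M'}(x)-\varepsilon_{M'}(0)\big)=0.$$
So $i_*\kappa=0$. Since $i$ is a section of a projective morphism, $i_*$ is injective, and $\kappa=0$. ∎

## 6. Proofs of Theorems A and B

### Step 1: $\psi$ is a ring homomorphism

The excess formula gives
$$j_{T*}b\cdot j_{T'*}b'=j_{T\cup T'*}\Big(bb'\prod_{G\in T\cap T'}x_G\Big).$$
Since $u_G\zeta_G^{m-1}\cdot u_G\zeta_G^{m'-1}\cdot x_G=u_G\zeta_G^{m+m'-1}$, the map $\psi$ is multiplicative. Note that $\psi(z_G)=\zeta_G$.

### Step 2: $\psi$ is bijective on $R_{\rm st}$

We show by descending induction on $k$ that
$$\bigoplus_\mu A(Y_T^{(k)})\to A(W),\qquad a\mapsto j_{T*}\Big(a\prod_{G\in T}u_G\zeta_G^{\mu_G-1}\Big)$$
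is bijective. Here $\mu$ runs over the standard exponents with support $T\subset\{G_{k+1},\dots,G_n\}$. The case $k=n$ is trivial.

To pass from $k$ to $k-1$, apply Lemma 6 to the blow-up $Y_T^{(k)}\to Y_T^{(k-1)}$ of (L2). Take $L$ to be the line bundle of the sum of the earlier exceptional divisors indexed by $H\subsetneq G_k$. This decomposes $A(Y_T^{(k)})$ into $A(Y_T^{(k-1)})$ and copies of $A(Y_{T\cup G_k}^{(k-1)})$ indexed by $1\le m<r_{G_k,T}$.

By (L1), the preimage in $D_T$ of the exceptional divisor is the smooth divisor $D_{T\cup G_k}$. The classes $u,\zeta$ of Lemma 6 pull back to $u_{G_k},\zeta_{G_k}$. By base change, the $m$-th copy maps to $A(W)$ by the formula for the exponent obtained from $\mu$ by setting $\mu_{G_k}=m$. Adding $G_k$ to $T$ does not change $r_{G,T}$ for $G\in T$, so these are exactly the new standard exponents. This completes the induction. The case $k=0$ is Theorem A(1).

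### Step 3: the classes $\zeta_H$ add without the formal group law

Fix $G$. Choose an admissible numbering in which the members contained in $G$ are $G_1,\dots,G_s=G$. For $k\le s$ put $x_k=x_{G_k}$ and
$$t_k=c_1\big(\mathcal O(D_{G_1}+\dots+D_{G_k})\big),\qquad t_0=0.$$
If $l<k\le s$ and $G_l\not\subset G_k$, then $Y_{\{G_l,G_k\}}=\emptyset$ by Lemma 1(a). So $z_{G_l}z_{G_k}=0$ and $D_{G_l}\cap D_{G_k}=\emptyset$. Therefore
$$t_{k-1}=y_{G_k}\quad\text{on }D_{G_k}.\tag{7}$$
By the projection formula, $t_k-t_{k-1}=x_ku(x_k,t_{k-1})=\zeta_{G_k}$. Summing over $k<s$, we obtain for every $G$
$$y_G=\sum_{H\subsetneq G}\zeta_H.\tag{8}$$

### Step 4: $\psi(I)=0$

Fix $\rho=\rho(U,G,a)$ and use the numbering of Step 3. Then $U\subset\{G_{s+1},\dots,G_n\}$. Write $M=M_{G,U}$, $P=P_M$ and $\varepsilon=\varepsilon_M$.

The series $m-_Ft$ vanishes at $m=t$ and equals $m$ at $t=0$. So $m-_Ft=(m-t)v(m,t)$ with $v(m,0)=1$. Taking the product over the Chern roots of $M$ gives
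$$P(t)=w(t)\varepsilon(t),\qquad w\in A(G)[[t]],\quad w(0)=1.$$

Put $V_k=Y_U^{(k)}$ for $k\le s$. Put $X_k=Y_{U\cup G}^{(k)}$ for $k<s$, and $X_s=\emptyset$. Let $i_k:X_k\to V_k$ be the inclusion.

By (L2), $\pi_k:V_k\to V_{k-1}$ is a smooth blow-up, and $X_k$ is the strict transform of $X_{k-1}$. Let $j_k:E_k\to V_k$ be the exceptional divisor. The centre lies over $Y_U\cap G$. Its part over $Y_{U\cup G}$ is contained in $X_{k-1}$, because $G_k\subseteq G$. The rest is disjoint from $X_{k-1}$. So Lemma 7 applies.

The classes $x_k,t_k$ come from $Y^{(k)}$, and we use the same names on $V_k$. By Lemma 1(c) and [Fu, B.6.10], the normal bundle of $X_k$ in $V_k$ is $M\otimes\mathcal O(-E_1-\dots-E_k)$.

For a series $\varphi(t)$, let $\Delta_k\varphi$ be the value of the power series $\big(\varphi(F(x,t))-\varphi(t)\big)/x$ at $(x,t)=(x_k,t_{k-1})$. Then
$$\Delta_kP=w(t_{k-1})\,\Delta_k\varepsilon+\varepsilon(t_k)\,\Delta_kw.$$

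Put $\xi_k=i_{k*}(a\,w(t_k))$. Lemma 7 gives
$$\pi_k^*\xi_{k-1}=i_{k*}\big(a\,w(t_{k-1})\big)-j_{k*}\big(a\,w(t_{k-1})\Delta_k\varepsilon\big).$$
We have $w(t_k)-w(t_{k-1})=x_k\Delta_kw$, and (6) gives
$$i_{k*}(a\,x_k\Delta_kw)=j_{k*}\big(a\,\varepsilon(t_k)\Delta_kw\big).$$
Combining the last three displays,
$$\pi_k^*\xi_{k-1}=\xi_k-j_{k*}(a\,\Delta_kP).$$

Now $\xi_0=i_*a$ and $\xi_s=0$. Pull these identities back to $D_U$, using (L1) and base change, and add them. Then multiply by $u_U=\prod_{K\in U}u_K$ and push forward to $W$. We get
$$\psi\big((i_*a)z_U\big)+\sum_{k=1}^sj_{U\cup G_k*}\big(a\,u_U\,\Delta_kP\big)=0.\tag{9}$$

Let $P^\sharp(z,y)$ be the polynomial $(P(y+z)-P(y))/z$. By (7), on $D_{U\cup G_k}$ we have
$$\Delta_kP=u_{G_k}P^\sharp(\zeta_{G_k},y_{G_k}).$$
In $R$, telescoping and the vanishing products from Step 3 give
$$P(e_G)-P(0)=\sum_{k=1}^sz_{G_k}\,P^\sharp\Big(z_{G_k},\sum_{H\subsetneq G_k}z_H\Big).$$
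By (8) and Step 1, the sum in (9) is therefore $\psi\big(az_U(P(e_G)-P(0))\big)$. Hence $\psi(\rho)=0$.

### Step 5: conclusion

By Steps 1 and 4, $\psi$ induces a ring homomorphism $R/I\to A(W)$. The map $R_{\rm st}\to R/I$ is surjective by Proposition 3, and the composite $R_{\rm st}\to A(W)$ is bijective by Step 2. This proves Theorem A(2). Theorem A(3) follows from (5). ∎

### Proof of Theorem B

We use Manin's identity principle. For a smooth projective $X$, the functor $A(X\times-)$ is an oriented theory with the same Chern classes and formal group law. In this theory, $a\mapsto\psi(az^\mu)$ is composition with $\beta_\mu$. By Theorem A(1), $\bigoplus\beta_\mu$ induces a bijection on $\operatorname{Hom}(h(X),-)$ for every $X$. So it is an isomorphism.

Now take $X=Y_T\times Y_{T'}$. Let $a\in A(X\times Y_T)$ and $b\in A(X\times Y_{T'})$ be the classes of the graphs of the two projections. The composite of $\beta_\mu\otimes\beta_\nu$ with the multiplication of $h(W)$ is
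$$\psi(az^\mu)\,\psi(bz^\nu)=\psi(ab\,z^{\mu+\nu})\in A(X\times W).$$
By Theorem A(3), its $\lambda$-component is $\Phi_\lambda(ab\,z^{\mu+\nu})$. For $N\supseteq T\cup T'$, the restriction of $ab$ to $X\times Y_N$ is the class of the graph of $Y_N\to X$. Substituting in (1) gives the stated correspondence. ∎

## 7. Two consequences

The first is a closed formula for all intersection products of boundary divisors, pushed forward to $Y$.

**Corollary 8.** *Let $\pi:W\to Y$ be the natural map. For every $m\in\mathbb N^{\mathcal G}$, in $CH(Y)$,*
$$\pi_*\prod_G[D_G]^{m_G}=\sum_{N\supseteq\operatorname{supp}m}(-1)^{|N|}\,(Y_N\hookrightarrow Y)_*\operatorname{CT}\frac{z^m}{\Pi_N}.$$

*Proof.* Let $\mu\ne0$ be standard with support $T$. By Lemma 1(c), $Y_T$ has codimension $\sum_{G\in T}r_{G,T}$. So
$$\dim D_T-\dim Y_T=\sum_{G\in T}(r_{G,T}-1)>\sum_{G\in T}(\mu_G-1).$$
Hence $g_{T*}\prod x_G^{\mu_G-1}=0$ for dimension reasons, and $\pi_*\psi(az^\mu)=0$. Since $\pi_*\pi^*=\mathrm{id}$, Theorem A(3) gives $\pi_*\psi=\Phi_0$. ∎

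For example, let $\mathcal G=\{H,G\}$, where $H$ is a rational point on a curve $G$ in a projective threefold. Let $\delta$ be the degree of the normal bundle of $G$. The sets $\{G\}$ and $\{G,H\}$ give the expected value
$$D_G^3=-\delta+\operatorname{CT}\frac{z_G^3}{(z_G+z_H)^2(-z_H)}=-\delta+2.$$

The second consequence extends the exceptional isomorphisms.

**Corollary 9.** *Let $Y$ be a product of projective spaces, and let $\mathcal G$ be any building set of products of linear subspaces. For every oriented theory there is an isomorphism of $A(\mathrm{pt})$-algebras*
$$CH(W)\otimes A(\mathrm{pt})\cong A(W).$$
*It sends $[D_G]$ to $\zeta_G$ and hyperplane classes to hyperplane classes.*

*Proof.* Each nonempty $Y_N$ is a product $\prod\mathbb P^{d_i}$ of linear subspaces, so $A(Y_N)=A(\mathrm{pt})[h_i]/(h_i^{d_i+1})$. Restrictions preserve the $h_i$, and push-forwards multiply by monomials in the $h_i$. Each $M_{G,N}$ is a sum of hyperplane bundles. So $R$ and the generators of $I$ are obtained from those for $CH$ by tensoring with $A(\mathrm{pt})$. Apply Theorem A(2). ∎

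This covers the wonderful models of all projective subspace arrangements with arbitrary building sets, and the product arrangements of [CDLR]. By Kapranov's construction (see [Li2, §1]) it covers $\overline M_{0,n}$ for all $n$ and all $A$. For that space, [LLPP] treats $K_0$ and [DZ] obtains the isomorphism for $n=5$.
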